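# Exclusive production of transversely polarized light vector mesons at next-to-leading order in the dipole picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitudes for exclusive production of transversely polarized light vector mesons are calculated at next-to-leading order in the dipole picture, for either photon polarization and at any momentum transfer. These amplitudes start at twist 3 and have so far been known only at leading order. We obtain the complete $\mathcal O(\alpha_s)$ correction to their Wandzura–Wilczek part, for an arbitrary twist-2 distribution amplitude. Three-parton distribution amplitudes are included at leading order. The result is finite, also at the endpoints of the momentum fraction integrals, and one mixed-space formula covers all photon and meson helicities. Its finite terms are tested against a constraint that Lorentz invariance places on the one-loop photon wave functions.

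## I. Introduction

Deep inelastic scattering at small $x$ probes gluon fields strong enough for nonlinear QCD dynamics to matter. This regime is described by the Color Glass Condensate [1]. Exclusive vector meson production is particularly sensitive to it, and the decay of the meson gives access to the individual helicity amplitudes. The spin density matrices of the $\rho$ and $\phi$ have been measured at HERA, where transversely polarized mesons make up a sizable part of the cross section [2].

In the dipole picture the amplitude is an overlap of photon and meson light-front wave functions, weighted by Wilson line correlators [3]. At large photon virtuality the meson wave function can be expanded in twist. Longitudinal mesons appear at twist 2 and transverse mesons at twist 3.

The longitudinal case is known at next-to-leading order (NLO). Ivanov, Kotsky and Papa calculated the forward impact factor for a dilute target [4]. Boussarie et al. included saturation, momentum transfer and transverse photons, working in momentum space [5]. Mäntysaari and Penttala derived the forward $\gamma_L^*\to V_L$ amplitude in mixed space and compared it with data [6]. For transverse mesons, an NLO result exists for nonrelativistic quarkonia [7]. For light transverse mesons, the dilute-target calculations [8,9] and their extension to the saturation regime [10,11] are at leading order (LO). To our knowledge, no ratio of transverse to longitudinal light meson production could therefore be evaluated at NLO.

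Here we calculate $\gamma^*_{L,T}\to V_T$ at NLO. A twist-3 amplitude has a Wandzura–Wilczek (WW) part [12], fixed by the twist-2 distribution amplitude, and a part proportional to three-parton distribution amplitudes. We obtain the first at NLO and keep the second at LO. The new ingredient is the one-loop meson wave function with one unit of orbital angular momentum.

We use the photon wave functions of Refs. [13,14] and the subtraction schemes of Ref. [6]. Extracting WW coefficients from on-shell partons with a small transverse momentum is an established method. One-loop WW results exist for deeply virtual Compton scattering [15] and for transverse momentum dependent distributions [16].

Section II sets up the factorization and the twist expansion. The wave functions are given in Sec. III and combined into the amplitude in Sec. IV. Section V contains analytical checks and Sec. VI the conclusions. The longer algebra is in three appendices.

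## II. Exclusive scattering at high energy

### A. High energy factorization

The quark, antiquark and gluon carry the labels $0,1,2$, transverse coordinates $\mathbf x_i$ and plus momentum fractions $z_i$. We write $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$, $\bar z=1-z$ and $a_s=\alpha_sC_F/2\pi$. Quarks are massless, so the quark and antiquark helicities are $h$ and $-h$, with $h=\pm1$. The gluon helicity is $s$, and $\mathbf e_{\pm}=(1,\pm i)/\sqrt2$.

With the measure of Ref. [6], we define reduced wave functions by

$$
\Psi^{\gamma^*\to q\bar q}=\frac{ee_f}{\pi}\,\delta_{\alpha_0\alpha_1}\psi,\qquad
\Psi^{V\to q\bar q}=\frac{\pi f_Vc_f}{e_VN_c}\,\delta_{\alpha_0\alpha_1}\chi. \tag{1}
$$

Here $f_V$ is the decay constant, $c_f$ are the flavor weights of the meson, and $e_V=\sum_fc_fe_f$. The $q\bar qg$ functions $\psi^g$ and $\chi^g$ are defined in the same way, with $\delta_{\alpha_0\alpha_1}\to igt^a_{\alpha_0\alpha_1}/(\pi\sqrt{z_2})$.

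Let the photon have helicity $\lambda$ and no transverse momentum. Let the meson have light-front helicity $\lambda'$ and transverse momentum $\boldsymbol\Delta$. Then $d\sigma/dt=|\mathcal A_{\lambda'\lambda}|^2/16\pi$, with

$$
\begin{aligned}
-i\mathcal A_{\lambda'\lambda}=\frac{ef_V}{2\pi}\int d^2\mathbf x_{01}\,d^2\mathbf b\,dz_0\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\sum_h\Big[&N_{01}\,\chi^*_{\lambda'h}\psi_{\lambda h}\\
&+a_s\!\int\! d^2\mathbf x_{21}\frac{2\,dz_2}{\pi z_2}\,e^{-iz_2\boldsymbol\Delta\cdot\mathbf x_{21}}N_{012}\sum_s\chi^{g*}_{\lambda'hs}\psi^g_{\lambda hs}\Big]
\end{aligned}\tag{2}
$$

and $\mathbf b=z_0\mathbf x_0+\bar z_0\mathbf x_1$. By transverse boost invariance, $\boldsymbol\Delta$ enters only through the phase conjugate to $\sum_iz_i\mathbf x_i$.

The correlators of the fundamental and adjoint Wilson lines are

$$
N_{01}=1-\frac{\langle{\rm Tr}\,V_F(\mathbf x_0)V_F^\dagger(\mathbf x_1)\rangle}{N_c},\qquad
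N_{012}=1-\frac{\langle V_A^{ba}(\mathbf x_2){\rm Tr}\,t^bV_F(\mathbf x_0)t^aV_F^\dagger(\mathbf x_1)\rangle}{C_FN_c}.
$$

Charge conjugation selects their parts symmetric under $\mathbf x_0\leftrightarrow\mathbf x_1$, and this symmetrization is understood below.

### B. Twist expansion

In the gauge $A^+=0$, an operator with $n$ dynamical fields and $l$ transverse derivatives has collinear twist $n+l$. Chiral-odd operators do not couple to the massless photon wave function. A longitudinal meson therefore starts at $(n,l)=(2,0)$, and a transverse one at $(2,1)$ and $(3,0)$.

At tree level, and with $\mathbf r=\mathbf x_{01}$, the two-parton terms are

$$
\chi_{0h}(z,\mathbf r)=\phi(z),\qquad
\chi_{\lambda h}(z,\mathbf r)=iM_V\,\mathbf r\cdot\mathbf e_\lambda\,\big[p(z)\delta_{h,-\lambda}-m(z)\delta_{h\lambda}\big]\quad(\lambda=\pm1). \tag{3}
$$

The twist-2 distribution amplitude $\phi$ has unit integral. Charge conjugation gives $\phi(z)=\phi(\bar z)$ and $m(z)=p(\bar z)$.

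The function $p$ is the matrix element of a quark bilinear containing $-i\partial^j$. Replacing this derivative by $gA^j$, with the gluon carrying the fraction $z_2=1-z_0-z_1$, defines the three-parton distribution amplitude $\mathcal T(z_0,z_1)$.

Lorentz invariance and the Dirac equation relate these functions [8,17]. The relation will multiply a pole, so we need it in $D=4-2\varepsilon$ dimensions. Appendix A shows that the bare functions satisfy, up to terms of order $\varepsilon\mathcal T$,

$$
z\,(\phi+p'+\Theta')=p-\varepsilon\,(p+m)+\int_0^zdz_0\,\mathcal T(z_0,\bar z), \tag{4}
$$

$$
\Theta(z)=\int_0^zdz_0\int_0^{\bar z}dz_1\,\frac{\mathcal T(z_0,z_1)}{z_2}. \tag{5}
$$

Introduce the operators

$$
(\mathcal W\phi)(z)=z\int_z^1\frac{du}{u}\,\phi(u),\qquad
(H\phi)(z)=\int_z^1\frac{du}{u}\,\phi(u)+\frac{\bar z}{z}\int_0^z\frac{du}{\bar u}\,\phi(u). \tag{6}
$$

Since $(z\partial_z-1)\mathcal W\phi=-z\phi$, the solution of Eq. (4) with $p(1)=0$ is

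$$
p=\mathcal W\phi+\varepsilon\,\mathcal WH\phi+p_3+\mathcal O(\varepsilon^2),\qquad
p_3=\mathcal W\Big[\Theta'-\frac1z\int_0^zdz_0\,\mathcal T(z_0,\bar z)\Big]. \tag{7}
$$

The WW part is what remains when the three-parton distribution amplitudes vanish. Three-parton operators renormalize among themselves [17], so this condition holds at all scales if it holds at one. We neglect $\mathcal O(\alpha_s)$ corrections to terms proportional to three-parton distribution amplitudes. For flavor singlets, these corrections include the three-gluon contribution.

### C. High-energy evolution

The dipole amplitude depends on a rapidity $Y$ according to

$$
\partial_YN_{01}=\frac{2a_s}{\pi}\int d^2\mathbf x_2\,\frac{\mathbf x_{01}^2}{\mathbf x_{20}^2\mathbf x_{21}^2}\,(N_{012}-N_{01}). \tag{8}
$$

In the mean field limit this is the Balitsky–Kovchegov (BK) equation [18]. Our derivation does not require that limit.

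## III. Light-front wave functions at next-to-leading order

### A. Regularization scheme

We use conventional dimensional regularization with $d=2-2\varepsilon$ transverse dimensions, and a cutoff $z_2>\alpha$. The spin state of the pair is a matrix built from $\sigma^{ij}=-\frac12[\gamma^i,\gamma^j]$. We set $\sigma^{ij}=ih\epsilon^{ij}$ only in finite expressions.

The light-cone rules [6,13,14] are as follows. Loops have the measure $dz\,d^d\mathbf k/[4\pi(2\pi)^d]$. If an on-shell quark emits a gluon with relative momentum $\mathbf l$ and a fraction $\xi$ of its plus momentum, the wave function is multiplied from the left by

$$
\frac{2g\mu^\varepsilon t^a}{\sqrt{z_2}}\,\frac{l^i}{\mathbf l^2}\,V^{ij}(\xi)\,e_s^{j*},\qquad
V^{ij}(\xi)=\Big(1-\frac\xi2\Big)\delta^{ij}+\frac\xi2\sigma^{ij}. \tag{9}
$$

For an antiquark the sign is reversed and $V^{ji}$ acts from the right. Instantaneous gluon exchange in a color singlet contributes $-4g^2\mu^{2\varepsilon}C_F/z_2^2$ to the mass-squared operator.

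We use the abbreviations

$$
\ell=\frac32+\ln\frac{\alpha^2}{z\bar z},\qquad
C=\frac12\ln^2\frac z{\bar z}-\frac{\pi^2}6+\frac52,\qquad
L_\varepsilon=\frac1\varepsilon+\gamma_E+\ln(\pi\mu^2\mathbf r^2). \tag{10}
$$

### B. Photon wave function

This subsection restates the results of Refs. [13,14] in our notation. Define

$$
\begin{aligned}
\psi_{0h}(z,\mathbf r;R)&=z\bar z\,QK_0(QR),\\
\psi_{\lambda h}(z,\mathbf r;R)&=iz\bar z\;\mathbf r\cdot\mathbf e_\lambda\,\big[z\delta_{h\lambda}-\bar z\delta_{h,-\lambda}\big]\frac{QK_1(QR)}{R}\quad(\lambda=\pm1).
\end{aligned}\tag{11}
$$

At $d=2$, the tree-level wave function is Eq. (11) with $R=R_0\equiv\sqrt{z\bar z}\,|\mathbf r|$. For both polarizations, the loop correction multiplies the $d$-dimensional tree-level wave function by

$$
1+a_s\Big(\ell L_\varepsilon+C+\frac12\Big)+\mathcal O(a_s\varepsilon). \tag{12}
$$

For three partons we need

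$$
\mathbf y=\mathbf x_{01}+\frac{z_2}{\bar z_1}\mathbf x_{20},\qquad
\bar{\mathbf y}=\mathbf x_{01}-\frac{z_2}{\bar z_0}\mathbf x_{21},\qquad
R^2=z_0z_1\mathbf x_{01}^2+z_0z_2\mathbf x_{20}^2+z_1z_2\mathbf x_{21}^2. \tag{13}
$$

The vectors $\mathbf y$ and $\bar{\mathbf y}$ are the parent dipoles for emission from the quark and from the antiquark. For a two-parton function $F$, let

$$
\mathcal E_{hs}[F]=c_{hs}\frac{\mathbf x_{20}\cdot\mathbf e_s^*}{\mathbf x_{20}^2}F(\bar z_1,\mathbf y)-\bar c_{hs}\frac{\mathbf x_{21}\cdot\mathbf e_s^*}{\mathbf x_{21}^2}F(z_0,\bar{\mathbf y}), \tag{14}
$$

where $c_{hs}=\delta_{hs}+(z_0/\bar z_1)\delta_{h,-s}$ and $\bar c_{hs}=\delta_{h,-s}+(z_1/\bar z_0)\delta_{hs}$ are the helicity components of the vertices. At $d=2$,

$$
\psi^g_{\lambda hs}=\mathcal E_{hs}[\psi_{\lambda h}(\cdot,\cdot\,;R)]+\frac i2z_0z_1z_2\,\delta_{s\lambda}\Big[\frac{\delta_{h,-\lambda}}{\bar z_1}-\frac{\delta_{h\lambda}}{\bar z_0}\Big]\frac{QK_1(QR)}R. \tag{15}
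$$

The last term comes from instantaneous quark exchange and is absent for $\lambda=0$.

### C. Light vector meson wave function

The coefficients of the short-distance expansion do not depend on the state. We can therefore calculate them for an on-shell pair with quark fraction $u$, relative momentum $\mathbf k'$ and spin matrix $X$.

We expand to first order in $\mathbf k'$ before integrating. Self-energies and loop corrections to the operator matrix elements are then scaleless, and the three-parton matrix elements vanish. What is left is the coefficient of the bare two-parton matrix elements. These are inserted by identifying the expansion of $Xe^{i\mathbf k'\cdot\mathbf r}$ with Eq. (3) and integrating over $u$.

The factor (9) depends only on the relative momentum of the splitting. In the $q\bar qg$ state, $\mathbf k'$ thus appears only through $e^{i\mathbf k'\cdot\mathbf y}$ or $e^{i\mathbf k'\cdot\bar{\mathbf y}}$. Adding the local term that corresponds to $\mathcal T$, we obtain at $d=2$

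$$
\chi^g_{\lambda hs}=\mathcal E_{hs}[\chi_{\lambda h}]-\frac{iM_Vz_2}{2a_s}\,\delta_{s\lambda}\big[\mathcal T(z_0,z_1)\delta_{h,-\lambda}-\mathcal T(z_1,z_0)\delta_{h\lambda}\big]. \tag{16}
$$

The local term is normalized by the fact that an insertion of $gA^j$ gives $(2ia_s/z_2)\sum_se_s^j\chi^g_{\lambda hs}$ in our conventions.

The loop correction to the $q\bar q$ state comes from gluon exchange. For $u>z$ the quark emits a gluon with $z_2=u-z$. Put $\xi=z_2/u$, $\xi'=z_2/\bar z$, $\beta=z/u$ and $\beta'=\bar z/\bar u$. The relative momenta at emission and absorption are $-(\mathbf k-\beta\mathbf k')$ and $-(\mathbf k-\beta'\mathbf k')/\beta'$. The initial invariant mass squared is of order $\mathbf k'^2$ and can be dropped. Transverse and instantaneous exchange together give

$$
\chi^{\rm loop}(z,\mathbf k)=-\frac{8\pi a_s\mu^{2\varepsilon}}{z_2^2}\frac{z\bar z}{\mathbf k^2}\left[\frac{(k-\beta k')^i(k-\beta'k')^m}{(\mathbf k-\beta\mathbf k')^2}V^{ij}(\xi)\,X\,V^{mj}(\xi')-X\right]. \tag{17}
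$$

The region $u<z$ follows by charge conjugation.

At $\mathbf k'=0$ and $X=1$, Eq. (17) reproduces the longitudinal wave function of Ref. [6]. The term linear in $\mathbf k'$ is evaluated in Appendix B. In mixed space the wave functions keep the form (3), with the bare functions $\phi_0$ and $p_0$ replaced by

$$
\begin{aligned}
\phi_0&\to\phi_0+a_s\big[-L_\varepsilon(K-\ell)\phi_0+F_L\phi_0\big],\\
p_0&\to p_0+a_s\big[-L_\varepsilon(K_T-\ell)p_0+E\big].
\end{aligned}\tag{18}
$$

Kernels act as $(K\phi)(z)=\int_0^1du\,K(z,u)\phi(u)$. The first line contains the Efremov–Radyushkin–Brodsky–Lepage (ERBL) kernel [19] and a finite term:

$$
\begin{aligned}
K(z,u)&=\frac zu\Big(1+\frac1{u-z}\Big)\theta(u-z-\alpha)+\frac{\bar z}{\bar u}\Big(1+\frac1{z-u}\Big)\theta(z-u-\alpha)+\ell\,\delta(z-u),\\
F_L(z,u)&=\frac zu\,\theta(u-z)+\frac{\bar z}{\bar u}\,\theta(z-u).
\end{aligned}\tag{19}
$$

Their transverse counterparts are

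$$
K_T(z,u)=\frac{z\,\theta(u-z-\alpha)}{u\,(u-z)}+\frac{z\bar z^2\,\theta(z-u-\alpha)}{u\bar u^2\,(z-u)}+\ell\,\delta(z-u), \tag{20}
$$

$$
E(z)=z\int_z^1\frac{du}{u^2}\Big[\frac{u-z}{\bar u}\,m(u)+\bar z\,\big(p(u)+m(u)\big)\Big]+\bar z^2\int_0^zdu\,\frac{p(u)+m(u)}{u\bar u}. \tag{21}
$$

## IV. Light vector meson production at next-to-leading order

### A. Production amplitude

Equations (3) and (11) give the LO overlaps

$$
\sum_h\chi^*_{\lambda'h}\psi_{\lambda h}=z\bar z\,Q\times
\begin{cases}
2\phi\,K_0, & \lambda=\lambda'=0,\\
i\,\mathbf r\cdot\mathbf e_\lambda\,(2z-1)\,\phi\,K_1/R_0, & \lambda=\pm1,\ \lambda'=0,\\
iM_V\,\mathbf r\cdot\mathbf e^*_{\lambda'}\,(m-p)\,K_0, & \lambda=0,\ \lambda'=\pm1,\\
-\tfrac12M_V\,\mathbf r^2\,(\bar zp+zm)\,K_1/R_0, & \lambda=\lambda'=\pm1,\\
M_V(\mathbf r\cdot\mathbf e_\lambda)^2(zp+\bar zm)\,K_1/R_0, & \lambda=-\lambda'=\pm1.
\end{cases}\tag{22}
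$$

The Bessel functions have the argument $QR_0$.

The two terms of $\mathcal E_{hs}[\chi]$ contribute equally to Eq. (2), because they are exchanged by $0\leftrightarrow1$, $h\to-h$. We keep emission from the antiquark and double it. In the WW part, the sum over $s$ then becomes $\chi^*_{\lambda'h}(z_0,\bar{\mathbf y})\,\Omega_{\lambda h}$, where

$$
\Omega_{\lambda h}=-2\sum_s\bar c_{hs}\,\frac{\mathbf x_{21}\cdot\mathbf e_s}{\mathbf x_{21}^2}\,\psi^g_{\lambda hs}.
$$

Using $2(\mathbf x_{20}\cdot\mathbf e_s^*)(\mathbf x_{21}\cdot\mathbf e_s)=\mathbf x_{20}\cdot\mathbf x_{21}+is\,\mathbf x_{20}\times\mathbf x_{21}$, we find

$$
\begin{aligned}
\Omega_{\lambda h}={}&\Big(1+\frac{z_1^2}{\bar z_0^2}\Big)\frac{\psi_{\lambda h}(z_0,\bar{\mathbf y};R)}{\mathbf x_{21}^2}\\
&-\Big[\Big(\frac{z_1}{\bar z_0}+\frac{z_0}{\bar z_1}\Big)\mathbf x_{20}\cdot\mathbf x_{21}+ih\Big(\frac{z_1}{\bar z_0}-\frac{z_0}{\bar z_1}\Big)\mathbf x_{20}\times\mathbf x_{21}\Big]\frac{\psi_{\lambda h}(\bar z_1,\mathbf y;R)}{\mathbf x_{20}^2\mathbf x_{21}^2}\\
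&+iz_0z_1z_2\,\frac{\mathbf x_{21}\cdot\mathbf e_\lambda}{\mathbf x_{21}^2}\Big[\frac{z_1\delta_{h\lambda}}{\bar z_0^2}-\frac{\delta_{h,-\lambda}}{\bar z_1}\Big]\frac{QK_1(QR)}R.
\end{aligned}\tag{23}
$$

The last line is absent for $\lambda=0$.

### B. UV subtraction

Only the first line of Eq. (23) is ultraviolet divergent. As $\mathbf x_{21}\to0$, we have $N_{012}\to N_{01}$ and the extra phase in Eq. (2) tends to one. In $d$ dimensions both wave functions reduce to their tree-level $q\bar q$ forms times the Fourier transform of the emission factor (9). The spin sum is

$$
x^ix^{i'}V^{ij\dagger}V^{i'j}=\tfrac12\mathbf x^2\big[1+(1-\xi)^2-\varepsilon\xi^2\big].
$$

This is a multiple of the unit matrix, so the divergence has the same form for all helicities.

Following Refs. [6,14], we subtract this limit multiplied by $\exp[-\mathbf x_{21}^2/(\mathbf x_{01}^2e^{\gamma_E})]$. The remainder can be evaluated at $d=2$. Summed over the two emitters, the subtraction term integrates to the $d$-dimensional LO integrand times

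$$
a_s\Gamma(1-\varepsilon)\Gamma(\varepsilon)(\pi\mu^2\mathbf r^2e^{\gamma_E})^\varepsilon\sum_{\zeta=z,\bar z}\int_{\alpha/\zeta}^1\frac{d\xi}\xi\big[1+(1-\xi)^2-\varepsilon\xi^2\big]=-a_s(2\ell L_\varepsilon+1), \tag{24}
$$

up to terms that vanish with $\varepsilon$ or $\alpha$.

The explicit $\ell L_\varepsilon$ terms cancel in the sum of Eqs. (12), (18) and (24). For a transverse meson, the dipole term is then the LO expression with

$$
p_0\to p_0+a_s\Big[-L_\varepsilon K_Tp_0+\Big(C-\frac12\Big)p_0+E\Big]. \tag{25}
$$

For a longitudinal meson, replace $(p_0,K_T,E)$ by $(\phi_0,K,F_L\phi_0)$.

### C. ERBL evolution and the renormalized distribution amplitude

The $\overline{\rm MS}$ distribution amplitude $\phi=\phi(z,\mu_F)$ is defined by

$$
\phi_0=\phi+a_s(L_\varepsilon-L_F)K\phi,\qquad L_F=\ln\frac{\mu_F^2\mathbf r^2e^{2\gamma_E}}4. \tag{26}
$$

The difference $L_\varepsilon-L_F$ does not depend on $\mathbf r$.

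In the WW part $p_0=(\mathcal W+\varepsilon\mathcal WH)\phi_0$, so no independent counterterm is available. The pole in Eq. (25) can cancel only if

$$
K_T\,\mathcal W=\mathcal W\,K\qquad(\alpha\to0). \tag{27}
$$

This identity is proved in Appendix C. The $\mathcal O(\varepsilon)$ part of $p_0$ multiplies the poles in both Eq. (25) and Eq. (26), and leaves the finite term $\mathcal W(HK-KH)\phi$.

From here on, $p=\mathcal W\phi$. The renormalized dipole term is the LO one with $\phi\to\phi+a_s\phi^{(1)}$ and $p\to p+a_sp^{(1)}$, where

$$
\begin{aligned}
\phi^{(1)}&=-L_F\,K\phi+\Big(C-\frac12\Big)\phi+F_L\phi,\\
p^{(1)}&=-L_F\,\mathcal WK\phi+\Big(C-\frac12\Big)\mathcal W\phi+F_T\phi,
\end{aligned}\tag{28}
$$

and $F_T\phi=E+\mathcal W(HK-KH)\phi$. The convolutions are carried out in Appendix C and give

$$
\begin{aligned}
F_T(z,u)={}&\theta(u-z)\bigg\{\frac zu\Big[\frac12\ln^2\frac uz+\ln\frac uz-z+{\rm Li}_2(z)+{\rm Li}_2(\bar u)-\frac{\pi^2}6\Big]-\frac{z\ln u}{\bar u}-\frac{\bar z\ln\bar z}u\bigg\}\\
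&-\theta(z-u)\bigg\{\frac{z\,(\bar z+\ln z)}{\bar u}+(\bar z+z\ln z)\frac{\ln\bar u}u\bigg\}.
\end{aligned}\tag{29}
$$

The ERBL equation $\partial\phi/\partial\ln\mu_F^2=a_sK\phi$ makes $p+a_sp^{(1)}$ independent of $\mu_F$ to this order.

### D. Soft gluon divergence

As $z_2\to0$, both parent dipoles tend to $\mathbf x_{01}$ and $R\to R_0$. The cross product term and the last line of Eq. (23) vanish. We symmetrize in $0\leftrightarrow1$ and use the identity [14]

$$
\int d^2\mathbf x_2\bigg[\frac{\mathbf x_{01}^2}{\mathbf x_{20}^2\mathbf x_{21}^2}-\sum_{i=0,1}\frac{\exp[-\mathbf x_{2i}^2/(\mathbf x_{01}^2e^{\gamma_E})]}{\mathbf x_{2i}^2}\bigg]=0. \tag{30}
$$

The subtracted $q\bar qg$ term then becomes the LO overlap times $\int dz_2/z_2$ times the right-hand side of Eq. (8). The divergence is thus absorbed into the dipole amplitude for every helicity and every $\boldsymbol\Delta$.

As in Refs. [6,20], gluons with $z_2<z_{\min}$ are included in $N_{01}(Y_0)$, and

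$$
z_{\min}=\min\Big(\frac{e^{Y_0}Q_0^2}{W^2+Q^2-m_N^2},\,\bar z_0\Big),\quad
Y_{\rm dip}=Y_0+\ln\frac{\bar z_0}{z_{\min}},\quad
Y_{q\bar qg}=Y_0+\ln\frac{z_2}{z_{\min}}. \tag{31}
$$

Here $W$ is the photon–nucleon energy, $m_N$ the nucleon mass and $Q_0$ a transverse scale of the target.

### E. Full result

For all $\lambda,\lambda'\in\{0,\pm1\}$, the production amplitude is

$$
\boxed{
\begin{aligned}
-i\mathcal A_{\lambda'\lambda}=\frac{ef_V}{2\pi}\int d^2\mathbf x_{01}\,d^2\mathbf b\int_0^1dz_0\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\Big\{&\mathcal K^{\rm LO}_{q\bar q}(Y_0)+a_s\mathcal K^{\rm NLO}_{q\bar q}(Y_{\rm dip})+\mathcal K_3(Y_{\rm dip})\\
&+a_s\int d^2\mathbf x_{21}\int_{z_{\min}}^{\bar z_0}dz_2\,\mathcal K_{q\bar qg}(Y_{q\bar qg})\Big\}.
\end{aligned}}\tag{32}
$$

Let $\mathcal I[\phi,p]$ denote the overlap (22) at $z=z_0$ and $\mathbf r=\mathbf x_{01}$, with $m(z)=p(\bar z)$. Then

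$$
\begin{aligned}
\mathcal K^{\rm LO}_{q\bar q}&=N_{01}\,\mathcal I[\phi,p],\qquad
\mathcal K^{\rm NLO}_{q\bar q}=N_{01}\,\mathcal I[\phi^{(1)},p^{(1)}],\\
\mathcal K_{q\bar qg}&=\frac2{\pi z_2}\bigg\{e^{-iz_2\boldsymbol\Delta\cdot\mathbf x_{21}}N_{012}\sum_h\chi^*_{\lambda'h}(z_0,\bar{\mathbf y})\,\Omega_{\lambda h}
-N_{01}\,\mathcal I[\phi,p]\Big(1+\frac{z_1^2}{\bar z_0^2}\Big)\frac{\exp[-\mathbf x_{21}^2/(\mathbf x_{01}^2e^{\gamma_E})]}{\mathbf x_{21}^2}\bigg\},
\end{aligned}\tag{33}
$$

with $\chi$ from Eq. (3), $\Omega$ from Eq. (23), and $\phi^{(1)},p^{(1)}$ from Eq. (28).

The term $\mathcal K_3$ is present only for $\lambda'=\pm1$. It follows from $p_3$ and the local part of Eq. (16):

$$
\mathcal K_3=N_{01}\,\mathcal I[0,p_3]+\frac{2iM_V}\pi\int d^2\mathbf x_{21}\int_0^{\bar z_0}dz_2\,e^{-iz_2\boldsymbol\Delta\cdot\mathbf x_{21}}N_{012}\,\mathcal T(z_0,z_1)\,\psi^g_{\lambda,-\lambda',\lambda'}. \tag{34}
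$$

This LO contribution was first obtained with saturation effects in Ref. [10]. The $\lambda'=0$ amplitudes were calculated in Refs. [5,6]. The new results are the $\mathcal O(a_s)$ terms for $\lambda'=\pm1$.

For the asymptotic distribution amplitude $\phi_{\rm as}=6z\bar z$, we have $p_{\rm as}=3z\bar z^2$, $K\phi_{\rm as}=0$ and $F_L\phi_{\rm as}=\phi_{\rm as}/2$. Integrating Eq. (29) gives $F_T\phi_{\rm as}=\frac32z(\ln^2z+\ln z+\bar z+\bar z^2)$, so

$$
\phi^{(1)}_{\rm as}=C\,\phi_{\rm as},\qquad p^{(1)}_{\rm as}=C\,p_{\rm as}+\frac32z\big(\ln^2z+\ln z+\bar z\big). \tag{35}
$$

The transverse correction therefore differs from the longitudinal one even in this simplest case.

## V. Analytical checks

### A. Known limits

For $\lambda=\lambda'=0$, the cross product in Eq. (23) drops out of the helicity sum. At $\boldsymbol\Delta=0$, Eqs. (32) and (33) then reproduce term by term the result of Ref. [6] in conventional dimensional regularization. We have not transformed the $\lambda'=0$ amplitudes to momentum space for a comparison with Ref. [5].

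In the notation of Ref. [11], $p=\varphi_1^T-\varphi_A^T$ and $z_2\mathcal T=\zeta_3^AA-\zeta_3^VV$. With this identification, Eq. (7) at $\varepsilon=0$ reproduces the polynomials in Eqs. (2.25)–(2.28) of that paper. The overlaps (22) agree with its Eqs. (3.2)–(3.5), except for the overall sign of the $\gamma_L^*\to V_T$ entry. In our calculation that sign is tied to the other entries by the product form $\chi^*\psi$.

### B. Lorentz invariance

Equation (27) tests the pole of the meson loop. The finite part can be tested as well.

The discontinuity of the photon wave function at $Q^2=-M_V^2$ is the wave function of a spin-one QCD eigenstate, namely the state of mass $M_V$ created by the vector current. This state has been used as a model for the meson [21], but here it serves only as a test case. Its wave functions follow from Refs. [13,14], and they must agree with our short-distance expansion.

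At small $R$, the nonanalytic terms are $K_0\to-\frac12\ln Q^2$ and $QK_1/R\to\frac14Q^2\ln Q^2$. For a timelike longitudinal polarization vector, the coupling $Q$ becomes $-M_V$. Up to a common factor, taking the discontinuity amounts to

$$
QK_0(QR)\to6,\qquad QK_1(QR)/R\to-3M_V. \tag{36}
$$

Equation (11) then turns into Eq. (3) with $\phi_{\rm as}$ and $p_{\rm as}$. Equation (15) turns into Eq. (16) with

$$
\mathcal T=3a_s\,z_0z_1/\bar z_1. \tag{37}
$$

In $d$ dimensions the tree-level functions are $\phi\propto(z\bar z)^{d/2}$ and $p=\bar z\phi/d$, which solve Eq. (4) exactly at $\mathcal T=0$. The $\ell L_\varepsilon$ terms in Eqs. (12) and (18) therefore agree, and it remains to compare finite terms.

The longitudinal wave function fixes the $\overline{\rm MS}$ distribution amplitude of this state to be $\phi=\phi_{\rm as}(1+a_sC)$. Its integral is $1+\frac32a_s$, the familiar correction to the vector spectral density. After normalization, $\phi$ equals the fixed-coupling NLO asymptotic distribution amplitude of Müller, Eq. (13) of Ref. [22] at $\beta_0=0$.

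No freedom is left for the transverse wave function. It requires

$$
a_s\Big(C+\frac12\Big)p_{\rm as}=a_s\mathcal W[C\phi_{\rm as}]+a_sF_T\phi_{\rm as}+p_3. \tag{38}
$$

All terms vanish at $z=1$, so we may apply $z\partial_z-1$ without losing information. Equation (38) becomes

$$
\begin{aligned}
(z\partial_z-1)p_3&=a_s\Big[3z\bar z\ln\frac z{\bar z}-\frac32z(2\ln z+\bar z)\Big]\\
&=-3a_sz\Big(z\ln z+\bar z\ln\bar z+\frac{\bar z}2\Big).
\end{aligned}\tag{39}
$$

Independently, Eq. (4) gives $(z\partial_z-1)p_3=\int_0^zdz_0\,\mathcal T(z_0,\bar z)-z\Theta'$. For the function (37),

$$
\int_0^zdz_0\,\mathcal T(z_0,\bar z)=\frac32a_sz\bar z,\qquad
\Theta'=3a_s(z\ln z+\bar z\ln\bar z+\bar z). \tag{40}
$$

These reproduce Eq. (39) for every $z$. For the asymptotic distribution amplitude, this confirms the finite terms generated by the $\mathcal O(\varepsilon)$ parts of the meson loop and of the WW relation.

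### C. Endpoint behavior

In collinear factorization, transverse meson production has endpoint divergences. At LO they are absent in the dipole picture [9,10], and the following power counting shows that Eq. (32) does not bring them back.

We take $Q>0$ and a smooth $\phi$ with $|\phi|\lesssim z\bar z$. We assume that the correlators and their first derivatives are absolutely integrable over $\mathbf b$, uniformly in the parton separations, as for a smooth target of finite size. Since $\sqrt{z\bar z}\,|\mathbf r|\le R$ for each parent dipole,

$$
|\chi|\lesssim\sqrt{z\bar z}\,(1+M_VR),\qquad|\psi|\le\sqrt{z\bar z}\,QK_1(QR). \tag{41}
$$

Put $\omega=(1+M_VR)QK_1(QR)$. In the variable $\sqrt{z\bar z}\,\mathbf r$, the LO integrand is bounded by a multiple of $\omega$, uniformly in $z$. Equation (28) adds only logarithms of $z\bar z$ and $R$.

In the $q\bar qg$ term, use

$$
\mathbf v=\sqrt{z_0\bar z_0}\;\bar{\mathbf y},\qquad
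\mathbf w=\sqrt{z_1z_2/\bar z_0}\;\mathbf x_{21},\qquad
\mathbf w'=\sqrt{z_0z_2/\bar z_1}\;\mathbf x_{20}=\mathbf w\cos\vartheta-\mathbf v\sin\vartheta.
$$

Here $R^2=\mathbf v^2+\mathbf w^2$ and $\sin^2\vartheta=z_2/(\bar z_0\bar z_1)\ge z_2$. The measure is $d^2\mathbf v\,d^2\mathbf w/(z_0z_1z_2)$. Including this Jacobian, the three lines of Eq. (23), multiplied by $\chi^*$, are bounded by multiples of

$$
\frac\omega{\mathbf w^2},\qquad\frac\omega{|\mathbf w||\mathbf w'|},\qquad\frac\omega{R|\mathbf w|}. \tag{42}
$$

No inverse powers of momentum fractions remain. The third bound is integrable, and the second integrates to at most a logarithm of $z_2$. The logarithmic singularity of the first is removed by the UV subtraction, which leaves logarithms of the $z_i$. The integrals over $z_0$ and $z_2>z_{\min}$ therefore converge.

Convergence does not by itself make higher twists small. For $z\bar z\lesssim\Lambda_{\rm QCD}^2/Q^2$, the dipole is as large as the meson. Taking $N_{01}\sim\min(1,\mathbf r^2Q_s^2)$, we estimate the relative weight of this region in $\gamma_T^*\to V_T$ to be $\Lambda_{\rm QCD}^2/Q_s^2$, up to a logarithm. The LO twist-3 amplitude has the same limitation.

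## VI. Conclusions

We have extended the NLO calculation of exclusive light vector meson production in the dipole picture to transversely polarized mesons. The main result is Eq. (32), which gives every helicity amplitude at its first nonvanishing twist and at any momentum transfer.

The collinear pole is removed by the ordinary ERBL renormalization, through the identity (27), and the soft gluon divergence by the small-$x$ evolution. The WW part needs only the nonperturbative input that already enters longitudinal production. The ratio $\sigma_L/\sigma_T$ and the spin density matrix can now be evaluated at NLO in that approximation.

The $\mathcal O(\alpha_s)$ correction to the terms with three-parton distribution amplitudes has not been calculated. It requires, among other things, the one-loop $\gamma^*\to q\bar qg$ wave function. We have also not evaluated Eq. (32) numerically, so the size of the corrections in HERA and Electron-Ion Collider kinematics remains to be determined.

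## Appendix A: Wandzura–Wilczek relation in $D$ dimensions

We adapt the four-dimensional reasoning of Refs. [8,17]. In $d$ transverse dimensions, the transverse wave function in Eq. (3) reads

$$
\chi=iM_V\,r^nX^n,\qquad X^n=f_1e^n+f_2\,\sigma^{nl}e^l,\qquad f_{1,2}=\tfrac12(p\mp m). \tag{A1}
$$

Consider $\langle0|q(x_0)\bar q(x_1)|V\rangle$ with a straight Wilson line, and let $x=x_0-x_1$. Denote the meson momentum and polarization vector by $P$ and $\epsilon$, and take $\mathbf P=0$. By Lorentz covariance and parity, the chiral-even part is proportional to

$$
M_V\int dz\,e^{-iP\cdot(zx_0+\bar zx_1)}\Big[v\,\gamma\cdot\epsilon-i\hat f_1\,(\epsilon\cdot x)\,\gamma\cdot P-i\hat f_2\,\gamma^{\mu\nu\rho}P_\mu x_\nu\epsilon_\rho\Big]. \tag{A2}
$$

Here $\gamma^{\mu\nu\rho}$ is the antisymmetrized product, and $v,\hat f_1,\hat f_2$ are functions of $z$. Terms with $x^2$ or $(\epsilon\cdot x)\gamma\cdot x$ do not enter the components used below. Under the integral, $P\cdot x$ acts as $-i\partial_z$. We set $x^+=0$ and use the projectors $\mathcal P_\pm=\frac12\gamma^\mp\gamma^\pm$.

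For longitudinal polarization at $\mathbf r=0$, the component with two dynamical quark fields gives $\phi=v-\hat f_1'$.

For transverse polarization, the same component at order $\mathbf r$ has the form (A1) with $\hat f_{1,2}$. It differs from the wave function by the linear term of the Wilson line, $ig\int_0^1d\tau\,\mathbf r\cdot\mathbf A(x_1+\tau x)$. This term contributes at $z=z_0+\tau z_2$. Integrating over $\tau$ gives $\hat f_1+\hat f_2=p+\Theta$.

For transverse polarization at $\mathbf r=0$, the bracket in Eq. (A2) becomes $[v-\hat f_2'(\mathcal P_+-\mathcal P_-)]\,\gamma\cdot\epsilon$. Its $\mathcal P_-$ component has the coefficient $v+\hat f_2'=\phi+p'+\Theta'$.

The Dirac constraint $2k^+\mathcal P_-q=\gamma^+\gamma^n(k^n+gA^n)\mathcal P_+q$ expresses this last component through dynamical fields. Since $\gamma^nX^n=[f_1+(d-1)f_2]\gamma^le^l$, we obtain

$$
z(\phi+p'+\Theta')=f_1+(d-1)f_2+\int_0^zdz_0\,\mathcal T(z_0,\bar z)+\mathcal O(\varepsilon\mathcal T).
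$$

This is Eq. (4). A nonzero $p(1)$ would produce an unmatched $\delta(1-z)$, which fixes the boundary condition.

## Appendix B: One-loop transverse wave function

The term linear in $\mathbf k'$ of the momentum ratio in Eq. (17) is

$$
\frac{k'^n}{\mathbf k^2}\Big[-\beta\,\delta^{in}k^m-\beta'\delta^{mn}k^i+2\beta\,\frac{k^nk^ik^m}{\mathbf k^2}\Big].
$$

The Fourier transform of $1/\mathbf k^2$ is $G=\Gamma(-\varepsilon)(\pi\mathbf r^2)^\varepsilon/4\pi$. Differentiation and integration by parts give

$$
\frac{k^m}{\mathbf k^4}\to\frac i2r^mG,\qquad
\frac{k^nk^ik^m}{\mathbf k^6}\to\frac i8G\Big[\delta^{in}r^m+\delta^{mn}r^i+\delta^{im}r^n+2\varepsilon\frac{r^nr^ir^m}{\mathbf r^2}\Big]. \tag{B1}
$$

Write $V^{ij}=V^{ij}(\xi)=A\delta^{ij}+B\sigma^{ij}$, and let primes denote $\xi\to\xi'$. Define

$$
S=AA'-BB'=1-\frac{\xi+\xi'}2,\qquad U=BA'-AB'=\frac{\xi-\xi'}2,\qquad\eta=d-2.
$$

After the identification $k'^nX\to M_VX^n$, Eq. (17) becomes $-2\pi ia_s\mu^{2\varepsilon}GM_V\,(z\bar z/z_2^2)\,Z$, where

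$$
Z=-\beta Z_1+(\beta-2\beta')Z_2+\beta Z_3-\eta\beta S\,r^nX^n+\mathcal O(\eta^2), \tag{B2}
$$

$$
Z_1=r^mV^{nj}X^nV'^{mj},\qquad Z_2=r^iV^{ij}X^nV'^{nj},\qquad Z_3=r^nV^{ij}X^nV'^{ij}.
$$

The contractions require the identities

$$
\sigma^{ij}\sigma^{jm}=(1+\eta)\delta^{im}+\eta\,\sigma^{im},\qquad
\sigma^{ij}\sigma^{kl}\sigma^{ij}=-(2-5\eta+\eta^2)\,\sigma^{kl}.
$$

Let $\Sigma_1=\mathbf r\cdot\mathbf e$ and $\Sigma_2=r^ie^j\sigma^{ij}$. The coefficients of $f_1$ are

$$
Z_{1,2}=(S-\eta BB')\Sigma_1\mp(U-\eta BB')\Sigma_2,\qquad Z_3=d\,(S-\eta BB')\Sigma_1.
$$

To order $\eta$, the coefficients of $f_2$ are:

| Factor | $Z_1$ | $Z_2$ | $Z_3$ |
|---|---|---|---|
| $AA'$ | $\Sigma_2$ | $\Sigma_2$ | $(2+\eta)\Sigma_2$ |
| $AB'$ | $(1+\eta)\Sigma_1-\eta\Sigma_2$ | $-(1+\eta)\Sigma_1+\eta\Sigma_2$ | $0$ |
| $BA'$ | $-(1+\eta)\Sigma_1-\eta\Sigma_2$ | $(1+\eta)\Sigma_1+\eta\Sigma_2$ | $0$ |
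| $BB'$ | $-\eta\Sigma_1-(1+\eta)\Sigma_2$ | $\eta\Sigma_1-(1+\eta)\Sigma_2$ | $-(2-5\eta)\Sigma_2$ |

Inserting these in Eq. (B2) gives

$$
\begin{aligned}
\frac Z{2(\beta-\beta')}={}&\Sigma_1\Big\{Sf_1+Uf_2+\eta\big[(U+BB')f_2-BB'f_1\big]\Big\}\\
&+\Sigma_2\Big\{Uf_1+Sf_2+\eta\Big[\Big(B+B'-3BB'-\frac{4\beta BB'}{\beta'-\beta}\Big)f_2-BB'f_1\Big]\Big\}.
\end{aligned}\tag{B3}
$$

Now use $\beta'-\beta=z_2/(u\bar u)$, $B=z_2/2u$ and $B'=z_2/2\bar z$. The sum and the difference of the two braces give the corrections to $p$ and $m$. In units of $4\pi a_s\mu^{2\varepsilon}G=-a_sL_\varepsilon+\mathcal O(\varepsilon)$, their integrands for $u>z$ are

$$
\begin{aligned}
\delta p&=\frac{z\,p}{u\,z_2}-\varepsilon\frac z{u^2}\Big[\frac{z_2\,m}{\bar u}+\bar z\,(p+m)\Big],\\
\delta m&=\frac{z^2\bar z\,m}{u^2\bar u\,z_2}-\varepsilon\frac{z^2}{u\bar u}(p+m),
\end{aligned}\tag{B4}
$$

with $p$ and $m$ evaluated at $u$. The region $u<z$ follows from $z\to\bar z$, $u\to\bar u$, $p\leftrightarrow m$. This proves the second line of Eq. (18), together with Eqs. (20) and (21).

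## Appendix C: Convolution identities

To prove Eq. (27), put $\Phi=\mathcal W\phi/z$ and $\rho=\phi/z=-\Phi'$. Then $K_T\mathcal W\phi/z=I_1+I_2+\ell\Phi$, with

$$
I_1=\int_{z+\alpha}^1du\,\frac{\Phi(u)}{u-z},\qquad I_2=\int_0^{z-\alpha}du\,\frac{\bar z^2\,\Phi(u)}{\bar u^2(z-u)}.
$$

We differentiate at fixed $|u-z|$ and integrate by parts in $I_2$. Up to terms that vanish with $\alpha$,

$$
\begin{aligned}
I_1'&=-\int_{z+\alpha}^1du\,\frac{\rho(u)}{u-z},\qquad(\ell\Phi)'=-\ell\rho+\Big(\frac1{\bar z}-\frac1z\Big)\Phi,\\
I_2'&=\frac{\bar z}z\Phi(0)-\frac\Phi{\bar z}-\int_0^{z-\alpha}du\,\frac{\bar z\,\rho(u)}{\bar u(z-u)}\\
&=\Big(\frac{\bar z}z-\frac1{\bar z}\Big)\Phi-\frac1z\int_0^{z-\alpha}du\,\frac{\bar z}{\bar u}\Big(1+\frac1{z-u}\Big)\phi(u).
\end{aligned}
$$

The last step uses $\Phi(0)=\Phi(z)+\int_0^z\rho$. The terms proportional to $\Phi$ add up to $-\Phi=-\int_z^1\rho$, so the total is $-K\phi/z$. This is also the derivative of $\mathcal WK\phi/z$. Both sides vanish at $z=1$, which proves Eq. (27).

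We also apply the identity to $H\phi$, which does not vanish at the origin. This is justified by cutting the function off near zero and removing the cutoff. Both sides converge, because $K(z,u)$ is bounded as $u\to0$ and $\Phi$ grows only logarithmically.

To calculate $F_T$, note that $zH\phi=p+m$. By Eq. (27), $zHK\phi=K_Tp+\bar K_Tm$, where $\bar K_T(z,u)=K_T(\bar z,\bar u)$. Subtracting $zKH\phi$ removes all singularities at $u=z$:

$$
(HK-KH)\phi=\int_z^1du\Big[\frac{\bar z\,p}{u^2}+\frac{z\,m}{u\bar u}\Big]-\bar z\int_0^zdu\Big[\frac{(1+\bar u)\,p}{u\bar u^2}+\frac{(1+z)\,m}{z\,u\bar u}\Big]. \tag{C1}
$$

The kernels are obtained by taking $\phi$ to be a delta function at $u$. Then $p(w)=(w/u)\theta(u-w)$ and $m(w)=(\bar w/\bar u)\theta(w-u)$.

For $z>u$, Eqs. (21) and (C1) give

$$
\begin{aligned}
E&=\frac{\bar z(1-2z)-z^2\ln z+\bar z^2\ln(z/u)}{\bar u}-\frac{\bar z^2\ln\bar u}u,\\
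[H,K]&=-\frac{z\ln z+\bar z}{\bar u}+\frac{\bar z\ln\bar u}u-\frac{1-z^2}{z\bar u}\ln\frac zu,\\
\mathcal W[H,K]&=\frac{\bar z^2\ln u}{\bar u}-(\bar z+\ln z)\Big(\frac{\bar z}{\bar u}+\frac{z\ln\bar u}u\Big).
\end{aligned}\tag{C2}
$$

For $z<u$,

$$
\begin{aligned}
E&=\frac{z\bar z\ln(u/z)+z(1-2z)-\bar z^2\ln\bar z}u-\frac{z^2\ln u}{\bar u},\\
[H,K]&=\frac{\bar z}u\ln\frac{u\bar z}z-\frac zu-\frac{z\ln u}{\bar u},\\
\mathcal W[H,K]&=\frac zu\Big[\frac12\ln^2\frac uz+z\ln\frac uz+{\rm Li}_2(z)+{\rm Li}_2(\bar u)-\frac{\pi^2}6-\bar z-\bar z\ln\bar z\Big]-\frac{z\bar z\ln u}{\bar u}.
\end{aligned}\tag{C3}
$$

In each region the third line follows from the second by $(z\partial_z-1)\mathcal W=-z$. The integration constants are fixed by vanishing at $z=1$ and continuity at $z=u$. Adding the first and third lines gives Eq. (29).

## References

[1] F. Gelis, E. Iancu, J. Jalilian-Marian and R. Venugopalan, Ann. Rev. Nucl. Part. Sci. 60 (2010) 463.

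[2] H1 Collaboration, JHEP 05 (2010) 032, arXiv:0910.5831.

[3] H. Kowalski, L. Motyka and G. Watt, Phys. Rev. D 74 (2006) 074016.

[4] D. Yu. Ivanov, M. I. Kotsky and A. Papa, Eur. Phys. J. C 38 (2004) 195, hep-ph/0405297.

[5] R. Boussarie, A. V. Grabovsky, D. Yu. Ivanov, L. Szymanowski and S. Wallon, Phys. Rev. Lett. 119 (2017) 072002, arXiv:1612.08026.

[6] H. Mäntysaari and J. Penttala, Phys. Rev. D 105 (2022) 114038, arXiv:2203.16911.

[7] H. Mäntysaari and J. Penttala, JHEP 08 (2022) 247, arXiv:2204.14031.

[8] I. V. Anikin, D. Yu. Ivanov, B. Pire, L. Szymanowski and S. Wallon, Nucl. Phys. B 828 (2010) 1, arXiv:0909.4090.

[9] A. Besse, L. Szymanowski and S. Wallon, Nucl. Phys. B 867 (2013) 19, arXiv:1204.2281.

[10] R. Boussarie, M. Fucilla, L. Szymanowski and S. Wallon, arXiv:2407.18115.

[11] R. Boussarie, L. Delle Rose, M. Fucilla, A. Papa, L. Szymanowski and S. Wallon, arXiv:2603.25363.

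[12] S. Wandzura and F. Wilczek, Phys. Lett. B 72 (1977) 195.

[13] G. Beuf, Phys. Rev. D 94 (2016) 054016; Phys. Rev. D 96 (2017) 074033, arXiv:1708.06557. See Eqs. (18)–(21), (36) and (37) of the second paper.

[14] H. Hänninen, T. Lappi and R. Paatelainen, Annals Phys. 393 (2018) 358.

[15] N. Kivel and L. Mankiewicz, hep-ph/0305207.

[16] F. Rein, S. Rodini, A. Schäfer and A. Vladimirov, arXiv:2209.00962; A. C. Alvaro, N. Kato, B. Pasquini, C. Pisano and S. Rodini, arXiv:2609.16945.

[17] P. Ball, V. M. Braun, Y. Koike and K. Tanaka, Nucl. Phys. B 529 (1998) 323, hep-ph/9802299.

[18] I. Balitsky, Nucl. Phys. B 463 (1996) 99; Yu. V. Kovchegov, Phys. Rev. D 60 (1999) 034008.

[19] A. V. Efremov and A. V. Radyushkin, Phys. Lett. B 94 (1980) 245; G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.

[20] E. Iancu, A. H. Mueller and D. N. Triantafyllopoulos, JHEP 12 (2016) 041; B. Ducloué, H. Hänninen, T. Lappi and Y. Zhu, Phys. Rev. D 96 (2017) 094017.

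[21] A. D. Martin, M. G. Ryskin and T. Teubner, Phys. Rev. D 55 (1997) 4329; D. Yu. Ivanov and R. Kirschner, Phys. Rev. D 58 (1998) 114026.

[22] D. Müller, Phys. Rev. D 51 (1995) 3855, hep-ph/9411338.
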